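\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem*{str}{Straightening Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}

\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\la{\lambda}

\title{A short proof of the covering theorem for families of parabolic-like mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lomonaco's theorem that the straightening map $\chi$ of a proper family of degree $2$ parabolic-like mappings is a branched covering of $M_1\setminus\{1\}$, where $M_1$ is the connectedness locus of $Per_1(1)$. One surgery defines $\chi$ at all parameters. A holomorphic motion which need not respect the dynamics on the filled Julia set then shows that $\chi$ is holomorphic on the interior of the connectedness locus, and continuity follows. No analysis of indifferent parameters, hyperbolic components or queer components is needed.
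\end{abstract}

\section{Introduction}

Douady and Hubbard \cite{DH} explained the presence of Mandelbrot sets in many parameter planes by means of quadratic-like maps: proper holomorphic maps $f:U'\to U$ of degree $2$ between discs, with $U'\Subset U$. The last condition cannot be met when a parabolic point of the filled Julia set attracts orbits from outside that set. For this situation Lomonaco \cite{L1} introduced the following notion, which we use only in degree $2$.

\begin{defi}\textbf{(Parabolic-like maps)}
A quadruple $(f,U',U,\gamma)$ is \textit{parabolic-like} of degree $2$ if the following hold.
\begin{itemize}
\item The sets $U'$, $U$ and $U\cup U'$ are topological discs in $\C$, and $U'\not\subset U$.
\item The map $f:U'\to U$ is holomorphic and proper of degree $2$, and it has a fixed point $z_0$ with multiplier $1$.
\item The \textit{dividing arc} $\gamma:[-1,1]\to\overline U$ is a crosscut of $U$ through $\gamma(0)=z_0$, whose two halves are $C^1$ and lie in repelling petals. One has $f(\gamma(t))=\gamma(2t)$ for $|t|\le 1/2$, and $\gamma(t)\notin U'$ for $1/2\le|t|<1$.
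\item The arc cuts $U'$ into $\Omega',\Delta'$ and $U$ into $\Omega,\Delta$, where $\Omega'\subset\Omega$ and $\Omega'\Subset U$. The set $\Delta'$ contains an attracting petal and is mapped isomorphically onto $\Delta$.
\end{itemize}
\end{defi}

The filled Julia set $K_f$ consists of the points whose orbit stays in $\Omega'\cup\{z_0\}$. A \textit{hybrid equivalence} is a quasiconformal map between the ranges of parabolic-like restrictions which matches the dividing arcs, conjugates the dynamics on $\Omega'\cup\gamma$, and has $\bar\partial=0$ almost everywhere on $K_f$.

The model family $Per_1(1)$ consists of the conjugacy classes of the maps
$$P_A(z)=z+1/z+A,$$
and it is parametrized by $B=1-A^2$. Let $\B_A$ be the set of points whose orbit tends to $\infty$ without landing on it. For $A\ne0$ the filled Julia set of $P_A$ is $\Ch\setminus\B_A$. The connectedness locus in the $B$-plane is denoted by $M_1$.

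\begin{str}[\cite{L1}]
A parabolic-like map of degree $2$ with connected filled Julia set is hybrid equivalent to exactly one element of $Per_1(1)$.
\end{str}

A family of parabolic-like maps with connectedness locus $M_f$ therefore has a straightening map $\chi:M_f\to M_1$. The main theorem of \cite{L2} says that \textit{for a proper family, $\chi$ is a branched covering of $M_1\setminus\{1\}$}. In this paper we give a simpler proof of it (see Theorem \ref{main}).

The proof in \cite{L2} follows \cite{DH} and Lyubich's exposition \cite{Ly}. It extends $\chi$ by lifting a tubing and uniformizing $\C\setminus M_1$. It obtains continuity on $\partial M_f$ by approximation with indifferent parameters. It obtains analyticity from multiplier maps on hyperbolic components, and from invariant line fields on queer components. Bullett and Lomonaco \cite{BL} later treated a family of correspondences by a surgery leading directly to rational maps, with the same division into cases.

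We also work with rational maps from the start, and we simplify three steps.
\begin{enumerate}
\item Over a disc in $M_f$ the complement of the filled Julia set moves holomorphically. Lyubich's argument for queer components extends this motion by continuity to a conjugacy. We observe that \textit{any} extension will do, conjugacy or not. This proves analyticity on the whole interior of $M_f$ at once.
\item Continuity is proved at all parameters together. It can fail only where the straightened map is deformable, and such a parameter is interior to $M_f$. No periodic points are involved.
\item Two maps in one fiber of $\chi$ come with a global conjugacy. Discreteness of the fibers then follows from the identity theorem, without gluing conjugacies along the Julia set.
\end{enumerate}

The general plan, the deformation argument in Proposition \ref{classes} and the degree arguments in Section \ref{final} are due to Douady and Hubbard. Proposition \ref{discrete} is a version of the argument used for fibers in \cite{DH,Ly,L2}. Matching dividing arcs in Fatou coordinates is the idea of \cite{L1}, and transporting a single surgery by a holomorphic motion is done in \cite{Ly,L2,BL}. We carry out the surgery in full and use no result of \cite{L2}.

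\section{Definitions and the main theorem}

In this section we recall the hypotheses of \cite{L2}, list the known results that we use, and state the theorem.

\begin{defi}
Let $\mathbf f=(f_\la:U'_\la\to U_\la)_{\la\in\Lambda}$ be a family of degree $2$ parabolic-like maps over a disc $\Lambda$, which we identify with $\D$. Write $z_\la$ for the parabolic fixed point, $K_\la$ for the filled Julia set, and $M_f=\{\la: K_\la\text{ is connected}\}$. The family is:
\begin{enumerate}
\item \textit{analytic} if $U'_\la$, $U_\la$, $\Omega'_\la$, $\Omega_\la$ are the slices of domains in $\Lambda\times\C$, the map $f_\la(z)$ is holomorphic in $(\la,z)$, and the number of attracting petals of $z_\la$ in $K_\la$ is constant;
\item \textit{nice} if moreover $\partial U_\la$ and $\gamma_\la$ move holomorphically, the two motions agree at the ends of the arc, and the first is a piecewise $C^1$-diffeomorphism without cusps;
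\item \textit{proper} if moreover $\chi(\la)\to1$ when $\la\in M_f$ tends to $\partial\Lambda$.
\end{enumerate}
\end{defi}

\subsection{Remarks about the definition}\label{conv}

Two degenerate cases must be left out, and we assume throughout that neither occurs. The first is that $K_\la$ contains an attracting petal of $z_\la$. Then $\chi\equiv1$, and this case is also set aside in \cite{L2}. The second is that $M_f$ is empty, so that no covering of positive degree can exist.

Each half of $\gamma_\la$ is tangent to a repelling direction at $z_\la$. As $K_\la$ contains no attracting petal, the two directions coincide, and near $z_\la$ the set $\Omega_\la$ is the cusp between the two halves. In particular, no orbit in $K_\la$ tends to $z_\la$ without landing on it.

We drop the subscript for objects at the base parameter $\la=0$, except for $z_0$. As is implicit in the surgery of \cite{L2}, boundaries are understood to be regular. We need this only at the base parameter:
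\begin{itemize}
\item[(R)] The curves $\partial U'$ and $\partial U$ are piecewise $C^1$ Jordan curves without cusps. They meet $\gamma$ only at $\gamma(\pm1/2)$ and $\gamma(\pm1)$ respectively, at nonzero angles. The map $f$ extends to a locally bi-Lipschitz covering $\partial U'\to\partial U$.
\end{itemize}
Remark \ref{noR} shows that the covering property holds even without (R).

\subsection{Review and overview}

We use the following results.

\textit{Quasiconformal maps.} A Beltrami form of norm less than $1$ on $\Ch$ is integrated by a unique quasiconformal map with prescribed values at three points. If the form and these values depend holomorphically on a parameter, so does the image of each point \cite{AB}. Normalized maps of bounded dilatation form a compact family. A bi-Lipschitz map between the boundaries of two Jordan domains, one of them piecewise $C^1$ without cusps, has a bi-Lipschitz extension to the domains \cite{T}.

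\textit{Holomorphic motions.} A holomorphic motion over a disc of any subset of $\Ch$ extends to a holomorphic motion of $\Ch$ \cite{Sl}. The latter is jointly continuous and consists of quasiconformal maps, whose Beltrami forms depend holomorphically on the parameter \cite{MSS,BR}.

\textit{Parabolic points} \cite{M1,Sh}. By the Snail Lemma, if a path $p$ with $R(p(t))=p(t+1)$ tends to a fixed point of a holomorphic map $R$ without meeting it, then the point is attracting or has multiplier $1$. For $A\ne0$ with $1\in\B_A$ there is a unique holomorphic \textit{Fatou coordinate} $\Phi_A:\B_A\to\C$ which satisfies
$$\Phi_A\circ P_A=\Phi_A+1,\qquad \Phi_A(2+A)=1/2,$$
and is injective on a petal absorbing all orbits in $\B_A$. It is holomorphic in $(A,z)$, on an open subset of $\C^2$.

\textit{Local degree.} If $g$ is continuous and $a$ is isolated in its fiber, the local degree $i_a(g)$ is the winding number of $g-g(a)$ along a small circle about $a$. It is multiplicative under composition and obeys the argument principle. If $i_a(g)\neq 0$, then $g$ maps neighborhoods of $a$ onto neighborhoods of $g(a)$. A continuous open planar map with discrete fibers is locally $z\mapsto z^k$ in topological charts \cite{St}. A proper map of this kind is a \textit{branched covering}.

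\textit{The set $M_1$.} For $A\ne0$, one has $1-A^2\in M_1$ if and only if $\B_A$ contains just one of the critical points $\pm1$ \cite{M2}. Moreover, $M_1\setminus\{1\}$ is connected, since $M_1$ consists of $\overline\D$ and limbs attached at roots of unity other than $1$ \cite[Section 3]{PR}.\footnote{This does not require the main theorem of \cite{PR}. The set $M_1\supset\overline\D$ is a continuum \cite[\S4]{M2}. By \cite{P}, for $B\in M_1\setminus\overline\D$ the repelling fixed point has a periodic access from $\B_A$, with a rotation number $p/q$, and $|\log B-2\pi ip/q|^2\le C_q\log|B|$ for some branch of the logarithm. The access corresponds to a repelling point of period $q$ of the Blaschke model $(3z^2+1)/(z^2+3)$, whose only fixed point is parabolic, so $q>1$. Accesses persist under perturbation, so $p/q$ is constant on each component of $M_1\setminus\overline\D$. That component accumulates on $\partial\D$, and can do so only at $e^{2\pi ip/q}\ne1$.}
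We use this only to pass from a locally constant degree to a constant one. It is needed at the same place in \cite{L2}, whose Proposition 5.1 concerns connected sets.

\medskip
In Section \ref{surgery} we convert each $f_\la$ into a rational map $P_{A(\la)}$. In Section \ref{props} we show that $A$ is continuous and, unless constant, has discrete fibers. In Section \ref{final} we show that its local degrees are positive and count preimages. The outcome is the following.

\begin{teor}[Lomonaco]\label{main}
For a proper family $\mathbf f$, the map $\chi:M_f\to M_1\setminus\{1\}$ is a branched covering of finite degree $\mathcal D>0$, in the following sense. It extends to a continuous open map $\chi:\Lambda\to\C\setminus\{1\}$ with discrete fibers and $\chi^{-1}(M_1)=M_f$. For each neighborhood $W$ of $1$ there are open sets $\hat V\subset\C$ and $\hat U\subset\Lambda$ with
$$M_1\setminus W\subset\hat V,\qquad \chi^{-1}(\hat V\cap M_1)\subset\hat U,$$
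such that $\chi:\hat U\to\hat V$ is a branched covering of degree $\mathcal D$.
\end{teor}

Restricting to $\hat V\cap M_1$ gives the formulation in \cite{L2}, where $\hat V$ is a neighborhood in $\chi(M_f)$. Here, as there, the extension outside $M_f$ depends on choices.

\section{Holomorphic motions and surgery}\label{surgery}

In this section and the next, $\mathbf f$ is a nice family. We construct two holomorphic motions, extend the base map $f$ to the sphere, and use the motions to extend and straighten every $f_\la$.

The critical point $c_\la$ and the critical value $v_\la$ are holomorphic in $\la$. Each point of $U_\la\setminus\Omega_\la$ has one non-critical preimage in $\Delta'_\la\cup\gamma_\la$ and a second preimage in $\Omega'_\la$. Hence $v_\la\in\Omega_\la$. Set
$$V_\la=f_\la^{-1}(\Omega_\la)\subset\Omega'_\la,\qquad X_\la=\Ch\setminus V_\la,\qquad E_\la=\Ch\setminus\overline{\Omega_\la}.$$

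\subsection{Two holomorphic motions}

If $y(\la)\in U_\la\setminus\{v_\la\}$ is holomorphic on a disc, then by the implicit function theorem and monodromy its two preimages under $f_\la$ are holomorphic on that disc. Thus \textit{a holomorphic motion in $U_\la$ which avoids the critical value lifts under $f_\la$}.

\begin{prop}\label{motions}
There are holomorphic motions $\sigma_\la$ and $\tau_\la$ of $\Ch$ over $\Lambda$, fixing $\infty$, such that
$$\tau_\la=\sigma_\la\ \text{ on }\overline E,\qquad f_\la\circ\tau_\la=\sigma_\la\circ f\ \text{ on }\Omega'.$$
The map $\tau_\la$ sends $U,\Omega,\Omega',V,\gamma,z_0$ to the corresponding objects for $f_\la$.
\end{prop}

\begin{proof}
Let $\sigma_\la$ be an extension of the motion of $\partial U_\la\cup\gamma_\la\cup\{v_\la,\infty\}$. It sends $U$ to $U_\la$ and $\Omega$ to $\Omega_\la$. Lift it to a motion of $U'_\la$, with $c\mapsto c_\la$. The lift sends $V$ to $V_\la$. For $y\in U\setminus\Omega$, exactly one of the two lifts of $\sigma_\la(y)$ lies in $\Omega'_\la$. This is an open condition on $\la$, so it is always the same lift. Hence the lifted motion sends $\Omega'$ to $\Omega'_\la$.

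Define $\tau_\la$ by the lift on $\Omega'$ and by $\sigma_\la$ on $\overline E$, and extend it to $\Ch$. By continuity $\tau_\la(z_0)$ is a fixed point of $f_\la$ on $\gamma_\la$, so it equals $z_\la$.
\end{proof}

\subsection{Extending the base map}

Let $\Pi$ be the complement in $\C$ of the half-strip $\{\operatorname{Re}w\le0,\ |\operatorname{Im}w|\le1\}$. Then $\Pi+1\subset\Pi$. We make $f$ act on $E$ as the unit translation acts on $\Pi$.

\begin{prop}\label{model}
There are a homeomorphism $\theta:\overline E\to\overline\Pi\cup\{\infty\}$, quasiconformal in $E$, with $\theta(z_0)=\infty$ and $\theta(\Delta)=\Pi+2$, and a quasiregular map $F:\Ch\to\Ch$ of degree $2$, such that
$$F=f\ \text{ on }\overline{\Omega'},\qquad \theta\circ F=\theta+1\ \text{ on }\overline E.$$
The critical values of $F$ are $v$ and $v^*=\theta^{-1}(1/2)$.
\end{prop}

\begin{proof}
\textit{The map $\theta$.} Take an affine coordinate in which $z_0=0$, the arc $\gamma$ is tangent to $\R_+$, and $f(z)=z+z^{q+1}/q+\cdots$. Write $z=e^\zeta$ and $\zeta=x+iy$. In a narrow sector $|y|\le2\delta$, a repelling Fatou coordinate has the form $-\exp(-q\zeta-\varepsilon(\zeta))$, where $\varepsilon,\varepsilon'\to0$ as $x\to-\infty$. Choose a diffeomorphism $\alpha$ of $\R/2\pi\Z$ and a smooth function $\beta$ supported in $|y|<2\delta$, with $\alpha(y)=qy$ and $\beta(y)=1$ for $|y|\le\delta$. Near $x=-\infty$ the map
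$$\zeta\mapsto qx+i\alpha(y)+\beta(y)\varepsilon(\zeta)$$
is a $C^1$-small perturbation of a bi-Lipschitz diffeomorphism of $\C/2\pi i\Z$. So the Fatou coordinate extends from $|y|\le\delta$ to a quasiconformal diffeomorphism between punctured neighborhoods of $0$ and $\infty$.

It sends the halves of $\gamma$ into two disjoint $1$-periodic $C^1$ curves. Straighten these by a $C^1$-diffeomorphism of $\C$ which commutes with $w\mapsto w+1$ and is a translation for large $|\operatorname{Im}w|$. After reversing $\gamma$ if necessary, the composite $\theta$ satisfies
$$\theta(\gamma(\pm t))=\log_2t\pm i$$
for small $t>0$. Keep $\theta$ on $\overline E\cap\{|\theta|\ge R\}$ for a large $R$, and extend it along $\gamma$ by this formula. Map $\partial U$ by a bi-Lipschitz map onto the boundary of the rectangle $[0,2]\times[-1,1]$, with $\gamma(\pm1)\mapsto\pm i$ and with $\partial U\cap\partial\Omega$ going to the left side. There remain $\Ch\setminus\overline U$ and a truncation of $\Delta$. Both have piecewise $C^1$ boundary without cusps, so we fill them in by bi-Lipschitz maps (in the spherical metric). The resulting $\theta$ is locally bi-Lipschitz away from $z_0$.

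\textit{The map $F$.} The two formulas for $F$ agree on $\overline{\Omega'}\cap\overline E=\gamma([-1/2,1/2])$. They define $F$ outside the quadrilateral $Q=\Omega\setminus\overline{\Omega'}$. Let $\pi$ be a quadratic rational map with critical values $v$ and $v^*$. We shall write $F=\pi\circ j$ and extend $j$ over $Q$.

Since $v^*\notin\overline U$, we have $f=\pi\circ j_0$ for a homeomorphism $j_0:\overline{U'}\to\pi^{-1}(\overline U)$ which is conformal inside. The closed disc $F(\overline E)$ contains neither $v$ nor $v^*$, and it meets $\overline U$ exactly in $\overline\Delta$. Let $T$ be its lift under $\pi$ which contains $j_0(\Delta')$. Set $j=j_0$ on $\overline{\Omega'}$ and $j=(\pi|_T)^{-1}\circ F$ on $\overline E$. This is an embedding of $\Ch\setminus Q$, because $T\cap j_0(\overline{U'})=j_0(\overline{\Delta'})$.

The map $F|_{\partial Q}$ omits $v,v^*$ and is locally bi-Lipschitz. This includes the corners $\gamma(\pm1/2)$, which $\theta\circ F$ sends to the right angles of the rectangle at $\pm i$. Hence $j|_{\partial Q}$ is bi-Lipschitz, and it extends to a bi-Lipschitz map of $Q$ onto the complement of $j(\Ch\setminus Q)$. Points and $C^1$ arcs are removable, so $j$ is quasiconformal on $\Ch$. Set $F=\pi\circ j$.
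\end{proof}

Since $F$ has degree $2$, we have $F^{-1}(\Omega)=V$, and $X=F^{-1}(\overline E)$ is the closure of $F^{-1}(E)=\Ch\setminus\overline V$. The set $F^{-1}(E)$ is connected because $v^*\in E$. Let $c^*$ be the critical point over $v^*$, and let $z^*$ be the second preimage of $z_0$. The four points $z_0,z^*,c^*,v^*$ lie in $X$.

\subsection{Straightening the members of the family}

Define $F_\la=\sigma_\la\circ F\circ\tau_\la^{-1}$. These maps are quasiregular with locally bounded dilatation, and they depend continuously on $\la$. By Proposition \ref{motions},
\begin{equation}\label{F}
F_\la=f_\la\ \text{ on }\Omega'_\la,\qquad F_\la\circ\tau_\la=\tau_\la\circ F\ \text{ on }X.
\end{equation}
Thus $K_\la$ is the set of points whose $F_\la$-orbit avoids $\overline{E_\la}\setminus\{z_\la\}$. Every other orbit enters $E_\la$ and tends to $z_\la$.

Let $\mu_\la$ be the Beltrami form of $\theta\circ\tau_\la^{-1}$ on $E_\la$, where it is $F_\la$-invariant. Spread it over $\Ch\setminus K_\la$ by pulling back, and set $\mu_\la=0$ on $K_\la$. The map $F_\la$ is holomorphic on $V_\la$ and sends almost every other point into $E_\la$. So $\mu_\la$ is invariant, and its dilatation is bounded locally uniformly in $\la$. Let $\phi_\la$ integrate $\mu_\la$, normalized so that
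\begin{equation}\label{norm}
\phi_\la\circ\tau_\la:\ (z_0,z^*,c^*)\mapsto(\infty,0,1).
\end{equation}
Then $\phi_\la\circ F_\la\circ\phi_\la^{-1}$ is a quadratic rational map with poles $0,\infty$ and a critical point at $1$. The map
$$\psi_\la=\phi_\la\circ\tau_\la\circ\theta^{-1}:\Pi\to\C$$
is a conformal embedding which conjugates the unit translation to it.

The fixed point $\infty$ is the limit of the invariant path $\psi_\la([1,\infty))$. It is not attracting, since it repels along $\phi_\la(\gamma_\la)$. By the Snail Lemma its multiplier is $1$. Therefore
\begin{equation}\label{A}
\phi_\la\circ F_\la\circ\phi_\la^{-1}=P_{A(\la)},\qquad A(\la)=\phi_\la(\tau_\la(v^*))-2,\qquad \phi_\la(c_\la)=-1.
\end{equation}

\begin{prop}\label{straight}
The following hold for all $\la,a\in\Lambda$.
\begin{enumerate}
\item[(a)] $\phi_\la(\Ch\setminus K_\la)=\B_{A(\la)}$, and $A(\la)\neq0$.
\item[(b)] $\Phi_{A(\la)}\circ\psi_\la$ is the identity of $\Pi$.
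\item[(c)] If $A(\la)=A(a)$, then $\phi_\la\circ\tau_\la=\phi_a\circ\tau_a$ on $X$.
\item[(d)] The map $\chi=1-A^2:\Lambda\to\C\setminus\{1\}$ extends the straightening map, and $\chi^{-1}(M_1)=M_f=\{\la:c_\la\in K_\la\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Section \ref{conv}, the orbits which tend to $z_\la$ without landing on it are exactly those outside $K_\la$. Hence every orbit in $\B_{A(\la)}$ enters its connected subset $\psi_\la(\Pi)$. This is impossible for $\B_0$, which consists of two disjoint invariant open half-planes.

(b) The map $\Phi_{A(\la)}\circ\psi_\la$ commutes with the unit translation, so it extends to an entire function. This function is injective, because $\psi_\la$ is injective and $\Phi_{A(\la)}$ is injective on an absorbing petal. So it is a translation, and it fixes $1/2$.

(c) By (b), the maps $\psi_\la$ and $\psi_a$ are local inverses of the same function, with the same value at $1/2$. So the two maps in (c) agree near $v^*$. By \eqref{F} they have the same Beltrami form on the connected set $F^{-1}(E)$. They therefore agree on this set, and on its closure $X$.

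(d) The map $\phi_\la$ carries $F_\la:F_\la^{-1}(U_\la)\to U_\la$ to a parabolic-like restriction of $P_{A(\la)}$. Its $\Delta$-part is $\psi_\la(\Pi+1)\to\psi_\la(\Pi+2)$, and the halves of its dividing arc are analytic, being horizontal in the Fatou coordinate. As $\mu_\la=0$ on $K_\la$, the map $\phi_\la$ is a hybrid equivalence between $f_\la$ and this restriction. The rest follows from (a) and \eqref{A}, since $1\in\B_{A(\la)}$.
\end{proof}

\section{Properties of the extended map $\chi$}\label{props}

Since $\chi=1-A^2$, it suffices to study $A$. We examine it first outside $M_f$ and in the interior of $M_f$. We then prove continuity, and finally discreteness of the fibers.

\subsection{The complement of $M_f$}

When both critical points of $P_A$ lie in $\B_A$ and $A\ne0$, set $s(A)=\Phi_A(-1)$. This is a holomorphic function on an open set. Define continuous maps $g_n:\Lambda\to\Ch$ and an open set $G\subset\Lambda\setminus M_f$ by
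$$g_n(\la)=\tau_\la^{-1}(F_\la^n(c_\la)),\qquad G=\bigcup_{n\ge1}g_n^{-1}(\Omega\setminus\overline V).$$

\begin{prop}\label{outside}
The set $G$ is dense in $\Lambda\setminus M_f$ and is a union of fibers of $A$. On $G$ the map $s\circ A$ is continuous, with discrete fibers and positive local degrees.
\end{prop}

\begin{proof}
Let $a\notin M_f$, and let $n$ be the first time for which $w=g_n(a)\notin V$. Then $w\in\Omega$ and $F(w)\ne z_0$. On the open set $g_n^{-1}(\Omega)$ the earlier iterates of $c_\la$ lie in $V_\la$, so
$$u(\la)=F_\la^n(c_\la)-\tau_\la(w)$$
is holomorphic there. Its zeros are the solutions of $g_n(\la)=w$. If $u$ vanished on the whole component containing $a$, that component would be closed in $\Lambda$, hence equal to $\Lambda$, and $M_f$ would be empty. So $a$ is an isolated zero. On a small circle about $a$, the homotopy
$$\tau_{t\la}(g_n(\la))-\tau_{t\la}(w),\qquad 0\le t\le1,$$
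joins $g_n-w$ to $u$ without vanishing. Thus $i_a(g_n)>0$. Since $w$ is in the closure of $\Omega\setminus\overline V$, it follows that $a\in\overline G$.

If $a\in G$, then $F(g_n(\la))\in E$ for $\la$ near $a$, and Proposition \ref{straight}(b) gives
$$s(A(\la))=\theta(F(g_n(\la)))-n-1 .$$
As $\theta\circ F$ is quasiregular and nonconstant, the claim about $s\circ A$ follows. Finally, if $a\in G$ and $A(\la)=A(a)$, then Proposition \ref{straight}(c) gives $P_{A(a)}^n(-1)=\phi_a(\tau_a(w))=\phi_\la(\tau_\la(w))$. So $g_n(\la)=w$ and $\la\in G$.
\end{proof}

\subsection{Analyticity on the interior of $M_f$}

\begin{prop}\label{inside}
The map $A$ is holomorphic on the interior of $M_f$.
\end{prop}

\begin{proof}
Let $N\subset M_f$ be an open disc, and let $a\in N$. Start from the motion $h_\la=\tau_\la\circ\tau_a^{-1}$ of $X_a$ over $N$. Since $v_\la\in K_\la$, we can lift it repeatedly outside the filled Julia sets. This extends it to a holomorphic motion which conjugates $F_a$ on $\Ch\setminus K_a$ to $F_\la$ on $\Ch\setminus K_\la$. Now extend $h_\la$ to a holomorphic motion of $\Ch$ \textit{in an arbitrary way}. Then $h_\la(K_a)=K_\la$.

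Consider the Beltrami form of $\phi_\la\circ h_\la$. Outside $K_a$ it is $F_a$-invariant, and on $E_a$ it equals $\mu_a$. So it equals $\mu_a$ on $\Ch\setminus K_a$. On $K_a$ it is the Beltrami form of $h_\la$, because $\mu_\la=0$ on $K_\la$. It therefore depends holomorphically on $\la$.

By \eqref{norm}, the map $\phi_\la\circ h_\la$ sends the three points $\tau_a(z_0),\tau_a(z^*),\tau_a(c^*)$ to $\infty,0,1$. Hence its value at $\tau_a(v^*)$ is holomorphic in $\la$. By \eqref{A} this value is $A(\la)+2$.
\end{proof}

\subsection{Continuity}

Write $A_0\sim A_1$ if there is a quasiconformal conjugacy from $P_{A_0}$ to $P_{A_1}$ which fixes $0,1,\infty$ and is conformal on $\B_{A_0}$. By uniqueness of the Fatou coordinate, $s$ is constant on each equivalence class that meets its domain.

\begin{prop}\label{classes}
Each equivalence class is a single point or an open set.
\end{prop}

\begin{proof}
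Suppose $A_0\sim A_1\ne A_0$, and let $\nu$ be the Beltrami form of the conjugacy. For $|t|<1/\|\nu\|_\infty$, let $h_t$ integrate $t\nu$ and fix $0,1,\infty$. The rational map $h_t\circ P_{A_0}\circ h_t^{-1}$ has multiplier $1$ at $\infty$, again by the Snail Lemma. So it is $P_{A_t}$ with $A_t=h_t(2+A_0)-2$. The function $t\mapsto A_t$ is holomorphic and nonconstant, and $A_t\sim A_0$. Hence $A_0$ is interior to its class.
\end{proof}

\begin{prop}\label{cont}
The map $A$ is continuous on $\Lambda$.
\end{prop}

\begin{proof}
Let $\la_k\to a$. Along a subsequence, $\phi_{\la_k}$ converges uniformly to a quasiconformal map $\phi$. By \eqref{A}, the values $A(\la_k)$ converge to some $A'\in\C$, and $h=\phi\circ\phi_a^{-1}$ conjugates $P_{A(a)}$ to $P_{A'}$ and fixes $0,1,\infty$. Since $h\circ\psi_a=\lim\psi_{\la_k}$, the map $h$ is conformal on $\psi_a(\Pi)$, hence on $\B_{A(a)}$. Thus every limit value of $A$ at $a$ lies in the class of $A(a)$.

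If this class is a point, we are done. Otherwise it is open, so it contains $A(N)$ for some open neighborhood $N$ of $a$. Then $s\circ A$ is constant on $N\cap G$. By Proposition \ref{outside} the set $N\cap G$ is empty, so $N\subset M_f$, and Proposition \ref{inside} applies.
\end{proof}

\subsection{The fibers are discrete}

\begin{prop}\label{discrete}
If a fiber of $A$ is not discrete, then $A$ is constant.
\end{prop}

\begin{proof}
Suppose that $\la_k\to a$, with $\la_k\ne a$ and $A(\la_k)=A(a)$. For $\la\in\Lambda$ define a Beltrami form $\nu_\la$ as follows. On $X_a$ it is the form of $\tau_\la\circ\tau_a^{-1}$. On $V_a\setminus K_a$ it is obtained from this by pulling back under the iterates of $f_a$. On $K_a$ it is zero. Let $H_\la$ integrate $\nu_\la$ and agree with $\tau_\la\circ\tau_a^{-1}$ at three chosen points of $X_a$. Then $H_\la(z)$ is holomorphic in $\la\in\Lambda$ for every $z$.

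The map $\phi_{\la_k}^{-1}\circ\phi_a$ conjugates $F_a$ to $F_{\la_k}$ and is conformal almost everywhere on $K_a$. By Proposition \ref{straight}(c) it equals $\tau_{\la_k}\circ\tau_a^{-1}$ on $X_a$. So it is $H_{\la_k}$. Consequently the identities
$$H_\la=\tau_\la\circ\tau_a^{-1}\ \text{ on }X_a,\qquad f_\la\circ H_\la=H_\la\circ f_a\ \text{ on }V_a$$
hold for $\la=\la_k$. By the identity theorem, applied for each fixed $z$, the first holds for all $\la\in\Lambda$. Then $H_\la(V_a)=V_\la$, so the second makes sense for all $\la$, and it holds for the same reason.

Thus $H_\la$ conjugates $F_a$ to $F_\la$. It pulls $\mu_\la$ back to $\mu_a$: this is true on $E_a$, hence outside $K_a$ by invariance, and on $K_a$ both forms vanish. By \eqref{norm} we get $\phi_\la\circ H_\la=\phi_a$, so $A(\la)=A(a)$.
\end{proof}

\section{The map $\chi$ is a ramified covering of $M_1\setminus\{1\}$}\label{final}

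In this section the family is proper. We first show that the local degrees of $\chi$ are positive, and then we prove the theorem.

\begin{prop}\label{positive}
The map $\chi:\Lambda\to\C$ has discrete fibers and positive local degrees. In particular, it is open.
\end{prop}

\begin{proof}
It suffices to prove this for $A$. If $A$ were constant, we would have $M_f=\Lambda$, and $\chi$ would be a constant different from $1$. This contradicts properness. So the fibers are discrete by Proposition \ref{discrete}.

If $a$ is interior to $M_f$, then $i_a(A)>0$ by Proposition \ref{inside}. If $a\in G$, then $i_a(s\circ A)>0$. So the holomorphic function $s$ is nonconstant near $A(a)$, and $i_a(A)>0$.

Any other $a$ lies in $\overline G$. Take a closed disc $N$ about $a$ which contains no other point of its fiber. For $b\in G$ close to $a$, the argument principle gives
$$i_a(A)=\sum_{\la\in N,\ A(\la)=A(b)}i_\la(A).$$
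The sum includes $\la=b$, and all its terms are positive because $G$ is a union of fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The extension is provided by Propositions \ref{straight}, \ref{cont} and \ref{positive}. Let $W$ be a neighborhood of $1$. By properness there is a disc $N=\{|\la|<r\}$, with $r<1$, such that $\chi(M_f\setminus N)\subset W$, and the set
$$Z=\chi(\partial N)\cup\chi(M_f\setminus N)\cup\{1\}$$
is compact. It is disjoint from $M_1\setminus W$, since $\chi^{-1}(M_1)=M_f$.

The map $\chi:N\setminus\chi^{-1}(Z)\to\C\setminus Z$ is proper. For $B\notin Z$, let $d(B)$ be the number of preimages of $B$ in $N$, counted with their local degrees. This is the winding number of $\chi|_{\partial N}$ about $B$, so it is locally constant. For $B\in M_1\setminus Z$ it counts the whole fiber of $B$ in $\Lambda$.

Since $W$ is arbitrary, the total multiplicity of the fiber is finite and locally constant on the connected set $M_1\setminus\{1\}$. So it is a constant $\mathcal D$, and $\mathcal D>0$ because $M_f\neq\emptyset$. Set
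$$\hat V=\{B\in\C\setminus Z: d(B)=\mathcal D\},\qquad \hat U=N\cap\chi^{-1}(\hat V).$$
These open sets satisfy the required inclusions. The map $\chi:\hat U\to\hat V$ is proper and open with discrete fibers, so it is a branched covering of degree $\mathcal D$.
\end{proof}

\begin{remark}\label{noR}
The coverings $\hat U\to\hat V$ exist without (R). Proposition \ref{motions} does not use that condition. Given $\rho<1$, choose a smoothly bounded disc $\widetilde U\Subset U$ which contains $v$ and the compact set $\bigcup_{|\la|\le\rho}\sigma_\la^{-1}(\tau_\la(\overline{\Omega'}))$, and whose boundary meets $\gamma$ transversally in just two points $\gamma(\pm t)$. For $|\la|<\rho$, restrict $f_\la$ to the preimage of $\sigma_\la(\widetilde U)$. This changes neither $K_\la$ nor the hybrid class, and now (R) holds.

The proof above then works for any $\rho>r$ close enough to $1$, with the extension defined on $\{|\la|<\rho\}$. The extension depends on $\rho$, but the total multiplicity over $B\in M_1\setminus\{1\}$ does not. Indeed, it is the number of distinct preimages in $M_f$ of any other point of $M_1$ sufficiently close to $B$.
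\end{remark}

\end{document}
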